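# A short proof of generic finiteness for minimal surfaces of bounded index

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every closed embedded minimal surface $\Sigma$, one- or two-sided, in a closed Riemannian three-manifold satisfies
$$\int_\Sigma\big(|A|^2+\mathrm{Ric}(\nu,\nu)\big)\le C\,(1+\mathrm{Ind}\,\Sigma)^2\sqrt{\mathrm{Area}(\Sigma)}.$$
The proof is a direct estimate on one surface. In positive scalar curvature, Gauss–Bonnet turns it into an area bound. Carlotto's generic finiteness theorem then follows from classical compactness under bounded area.

## 1. Introduction

Let $(N,g)$ be a closed connected Riemannian three-manifold with scalar curvature $R$. Let $\mathcal I(I)$ be the set of closed embedded minimal surfaces, one- or two-sided, of Morse index at most $I$. The metric is *bumpy* if no closed embedded minimal surface has a nonzero Jacobi field. It is *strongly bumpy* if the same holds for immersed surfaces.

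**Theorem A** (Carlotto [3]). *Suppose $g$ is bumpy and $R>0$. Then $\mathcal I(I)$ is finite for every $I$, or $N$ contains an embedded minimal $\mathbb{RP}^2$. If $g$ is strongly bumpy, then $\mathcal I(I)$ is finite for every $I$.*

Carlotto assumes that $N$ is orientable. We do not need this.

### Previous results

Finiteness under bounds on area and genus goes back to Colding–Minicozzi [6]. The difficulty in Theorem A is that no area bound is given. Li–Zhou [8] treated positive Ricci curvature. For $R>0$, I know of three approaches.

* Carlotto [3] passes to a limit lamination and removes its singularities. He excludes noncompact leaves using the Fischer-Colbrie–Schoen classification and a Schoen–Yau radius estimate. One-sided leaves need a separate covering construction.
* Chodosh–Ketover–Máximo [4, Theorem 1.3] bound area and genus by a non-explicit function of the index. They use a multiscale blow-up analysis, the theory of finite-index surfaces in $\mathbb R^3$, surgery and limit laminations. They obtained the strongly bumpy statement independently.
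* Caniato [2] recently proved $\mathrm{Area}(\Sigma)+\int|A|^2\le C(1+\mathrm{Ind}\,\Sigma)$ for connected orientable *two-sided* immersions. He uses Riemann–Roch and balanced holomorphic maps to projective space.

Caniato's area bound does not cover the one-sided surfaces in Theorem A, and these do occur. The lens space $L(4,1)$ contains no $\mathbb{RP}^2$, yet in every metric it contains a one-sided minimal surface, obtained by minimizing area in the nonzero mod 2 homology class.

Without curvature assumptions, Máximo [9], Song [15] and Caniato [2] bound the genus in terms of index and area.

### What is new

Write $|\Sigma|$ for the area, $A$ for the second fundamental form, $\nu$ for a local unit normal, and
$$V=|A|^2+\mathrm{Ric}(\nu,\nu).$$
A stable two-sided surface satisfies $\int V\le0$. We show that for embedded surfaces of bounded index this remains true up to an error that is sublinear in the area.

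**Theorem B.** *For every closed $(N^3,g)$ there is a constant $C$ such that every closed embedded minimal surface $\Sigma$, one- or two-sided, satisfies*
$$\int_\Sigma V\le C\,(1+\mathrm{Ind}\,\Sigma)^2\sqrt{|\Sigma|}.$$

**Corollary C.** *If moreover $R>0$ and $\Sigma$ is connected, then*
$$|\Sigma|+\int_\Sigma|A|^2+|\chi(\Sigma)|\le C\,(1+\mathrm{Ind}\,\Sigma)^4 .$$

To my knowledge Theorem B is new, and Corollary C is the first such bound with explicit dependence on the index that covers one-sided surfaces. For orientable two-sided surfaces, Caniato's linear bound is stronger.

The area bound needs only the monotonicity formula, Schoen's curvature estimate, interior elliptic estimates and Gauss–Bonnet. It uses no limit of surfaces, and hence no laminations, blow-up limits or removal of singularities. It also uses no surgery, classification theorem, radius estimate or complex analysis. One- and two-sided surfaces are treated together.

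### The idea

We write $1=\phi^2+\psi^2$ with slowly varying cutoffs. The function $\psi$ lives where $\Sigma$ is stable and two-sided. The function $\phi$ lives on a controlled number of scales, on each of which the curvature is controlled. There we use the *gap* from each sheet of $\Sigma$ to the next. The gap is a positive approximate Jacobi field, so it gives the stability inequality for $\phi$ up to an error. At unit scale that error is the volume between the sheets, which is bounded however many sheets there are.

That gaps between sheets give Jacobi fields is classical [14, 6]. Lemma 4 can be seen as a quantitative version, for a single surface, of the stability of limit leaves [10]. Lemma 1 is a standard point selection, found in [4]. Counting unstable regions across scales, as in Lemma 2, is in the spirit of [13, 15]. The use of Gauss–Bonnet is due to Schoen–Yau [12].

## 2. Conventions and classical facts

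Scale $g$ so that $\operatorname{diam}N\le1$. Constants denoted by $C$ or called *uniform* depend only on $(N,g)$. Balls $B_r(x)$ are open balls of $N$.

Let $\Sigma$ be a closed embedded minimal surface. The function $V$ does not depend on the sign of $\nu$. So even when $\Sigma$ is one-sided we can define, on functions,
$$L=\Delta+V,\qquad Q(f)=\int_\Sigma|\nabla f|^2-Vf^2 .$$
On a two-sided open subset of $\Sigma$, $Q(f)$ is the second variation of area along $f\nu$.

We call $\Sigma$ *stable* in an open set $U\subset N$ if the second variation is nonnegative on normal fields compactly supported in $U$. Thus $\Sigma$ is unstable in at most $\mathrm{Ind}\,\Sigma$ members of any family of disjoint open sets. Points of a surface have zero capacity, so deleting finitely many points affects neither stability nor the inequality $Q\ge0$. Also, $\Sigma$ is two-sided in any ball of radius at most $\operatorname{inj}N$, because properly embedded surfaces in $\mathbb R^3$ are two-sided.

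The Gauss equation reads $V=\frac12(R+|A|^2)-K$, where $K$ is the Gauss curvature. Hence
$$\int_\Sigma V=\frac12\int_\Sigma(R+|A|^2)-2\pi\chi(\Sigma).\tag{1}$$

Let $f$ be Lipschitz, and let $Z$ be a vector field that is Lipschitz near the support of $f$. Expanding $|\nabla f-fZ|^2\ge0$ and integrating by parts gives
$$Q(f)\ge-\int_\Sigma\big(\operatorname{div}Z+|Z|^2+V\big)f^2.\tag{2}$$
If $Z=\nabla\log h$, the bracket equals $Lh/h$.

Besides interior elliptic theory, we quote three results.

**(M) Monotonicity** (see [7]). For all $y\in N$ and $s>0$, we have $|\Sigma\cap B_s(y)|\le Cs^2|\Sigma|$. In particular $|\Sigma|\ge1/C$.

**(S) Schoen's estimate** [11]. There is a uniform $\Lambda$ such that, if $x\in\Sigma$, $r\le1$ and $\Sigma$ is stable in $B_r(x)$, then $r|A|(x)<\Lambda$.

This is usually stated for small $r$, where $\Sigma\cap B_r(x)$ is two-sided. Enlarging $\Lambda$ covers all $r\le1$.

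**(K) Compactness under bounded area.** Let $\Sigma_i$ be closed connected embedded minimal surfaces with bounded area, genus and index. Then a subsequence converges in Hausdorff distance to a closed connected embedded minimal surface $M$. Away from a finite set $P\subset M$, the convergence is smooth and locally graphical, with a fixed finite number $m$ of sheets. If $m=1$, one can take $P=\emptyset$.

This goes back to [1, 5, 16], where no index bound is needed. The form above is contained in [13, Theorem 2.3], where no genus bound is needed. We use (K) only in Section 4, after the area bound has been proved.

## 3. Proof of Theorem B

Fix $\Sigma$ and put $n=1+\mathrm{Ind}\,\Sigma$.

### 3.1. Two uses of the index

**Lemma 1.** *There is a nonempty set $Y\subset\Sigma$ of at most $n$ points such that $\sigma=\operatorname{dist}_N(\cdot,Y)$ satisfies $\sigma|A|<2\Lambda$ on $\Sigma$.*

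*Proof.* Choose any $y_0\in\Sigma$. Given $y_0,\dots,y_{j-1}$, let $y_j$ maximize $|A|$ on the compact set
$$\{x\in\Sigma:\ |A|(x)\operatorname{dist}(x,\{y_0,\dots,y_{j-1}\})\ge2\Lambda\},$$
and stop if this set is empty.

For $j\ge1$ put $r_j=\Lambda/|A|(y_j)\le\frac12$. The sets decrease with $j$, so the $r_j$ are nondecreasing. For $1\le i<j$ we get $\operatorname{dist}(y_i,y_j)\ge2r_j\ge r_i+r_j$. The balls $B_{r_j}(y_j)$ are therefore disjoint, and by (S) the surface is unstable in each. So there are at most $n-1$ of them. Let $Y$ consist of all the chosen points. ∎

Put $t=-\log\sigma:N\to[0,\infty]$. For integers $j\geq 0$ define the *shells*
$$S_j=\{j\le t\le j+1\}.$$
The set $\{\sigma\le s\}$ is a union of at most $n$ closed balls of radius $s$. So (M) gives, for every $j$,
$$\int_{\Sigma\cap S_j}\sigma^{-2}\le Cn|\Sigma|.\tag{3}$$

**Lemma 2.** *There is a nonempty set $J$ of at most $Cn$ indices such that $\Sigma$ is two-sided and stable in $N\setminus\bigcup_{j\in J}S_j$.*

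*Proof.* Let $j_0$ be the least positive integer with $2ne^{-j_0}\le\operatorname{inj}N$. Then $j_0\le Cn$. Each component of $\{t>j_0\}$ is a connected union of at most $n$ balls of radius $e^{-j_0}$, so it lies in a ball of radius $\operatorname{inj}N$. Hence $\Sigma$ is two-sided in $\{t>j_0\}$.

Given $j_k$, let $j_{k+1}>j_k$ be the least integer, if there is one, such that $\Sigma$ is unstable in $\{j_k<t<j_{k+1}\}$. These sets are disjoint, so the process ends at some $j_\ell$ with $\ell<n$. Take
$$J=\{0,\dots,j_0-1\}\cup\{j_1-1,\dots,j_\ell-1\}.$$
The complement of these shells is the disjoint union of the open sets $\{j_k<t<j_{k+1}-1\}$, for $k<\ell$, and $\{t>j_\ell\}$. The surface is stable in the former by minimality of $j_{k+1}$. It is stable in $\{j_\ell<t<\infty\}$ because the process ended. Since $Y$ is finite, it is also stable in $\{t>j_\ell\}$. ∎

### 3.2. The gap between sheets

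We first record the standard local picture of an embedded minimal surface with bounded curvature.

**Lemma 3.** *There are uniform constants $0<\delta<r<1$ with the following property. Let $x\in\Sigma\setminus Y$, and dilate the metric so that $\sigma(x)=1$. Let $D\subset\Sigma$ be the intrinsic disc of radius $r$ about $x$.*

*(a) The map $(p,z)\mapsto\exp_p(z\nu(p))$ is a diffeomorphism from $D\times(-r,r)$ onto an open set $\Omega\supset B_{2\delta}(x)$. Its Jacobian is at least $\frac12$.*

*(b) Each component of $\Sigma\cap\Omega$ that meets $B_{2\delta}(x)$ is a graph $z=h(p)$ over all of $D$. We call it a sheet. It satisfies*
$$|\nabla h(x)|\le C|h(x)|,\qquad |Lh(x)|\le Ch(x)^2 .$$

*(c) Distinct geodesic segments of length less than $\delta$ that leave the same sheet perpendicularly have distinct endpoints.*

*Proof.* Since $\sigma\le1$ before dilation, the dilated metrics have uniformly bounded geometry. Lemma 1 gives $|A|\le4\Lambda$ in $B_{1/2}(x)$. Interior estimates then bound each derivative of $A$ in $B_{1/4}(x)$.

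So for a uniform $r'$, the coordinates $(p,z)$ are defined on $\Omega'=D'\times(-r',r')$, where $D'$ is the intrinsic disc of radius $r'$ about $x$. With normal coordinates on $D'$, the metric on $\Omega'$ is nearly Euclidean and has uniformly bounded derivatives.

In these coordinates $\Sigma$ has uniformly bounded Euclidean curvature. Choose a uniform $r<r'/100$ so that each $y\in\Sigma\cap B_r(x)$ is the centre of a piece $G_y\subset\Sigma\cap\Omega'$ which is a graph of slope at most $1/100$ over the disc of radius $10r$ in $T_y\Sigma$. Take $\delta\le r/100$. Then (a) holds.

For (b), the sheet $D$ itself has $h=0$. So let $y\in\Sigma\cap B_{2\delta}(x)$ with $y\notin D$. Since $\Sigma$ is embedded, $D'=\{z=0\}$ is a component of $\Sigma\cap\Omega'$, and $G_y$ does not meet it. Hence $T_y\Sigma$ makes an angle at most $1/10$ with the horizontal, for otherwise $z$ would take both signs on $G_y$. Thus $G_y$ contains a graph $z=h(p)$ over the disc of radius $2r$ about $x$, with $0<|h|<r$ and uniformly bounded derivatives.

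Both $h$ and $0$ solve the minimal surface equation. Subtracting the two equations shows that $h$ solves a homogeneous, linear, uniformly elliptic equation with coefficients uniformly bounded in $C^1$. Since $h$ has a sign, the Harnack and Schauder estimates give
$$\|h\|_{C^2(D)}\le C|h(x)|.$$
The linearization of the minimal surface equation at $0$ is $L$, so Taylor's formula gives $|Lh|\le C\|h\|_{C^2(D)}^2$ on $D$. This proves (b).

Finally, each sheet is a graph with uniformly bounded derivatives, so it has a tubular neighbourhood of uniform width. Decreasing $\delta$ gives (c). ∎

The next lemma is the main point. Its bound does not involve $|\Sigma|$.

**Lemma 4.** *Let $f:\Sigma\to[-1,1]$ be Lipschitz and vanish outside a union of $k$ shells. Then $Q(f)\ge-Cnk$.*

*Proof.* Let $\hat\Sigma$ be the double cover of $\Sigma$ consisting of its unit normal vectors. Lift $f$, $\sigma$, $V$ and $L$ to it. For $\nu\in\hat\Sigma$ define the gap and the truncated gap by
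$$u(\nu)=\inf\{z>0:\ \exp(z\nu)\in\Sigma\}\in(0,\infty],\qquad w=\min(u,\delta\sigma).$$
Since $\Sigma$ is compact and embedded, $u$ has a positive lower bound (depending on $\Sigma$) and is lower semicontinuous.

*Step 1: small gaps are almost Jacobi fields.* We claim that the set $\{u<\delta\sigma\}$ is open, that $u$ is smooth on it, and that there
$$|\nabla u|\le Cu/\sigma,\qquad |Lu|\le Cu^2/\sigma^3.\tag{4}$$

Let $\nu$ be in this set, and apply Lemma 3 at its base point. The point $\exp(u(\nu)\nu)$ lies on a sheet $z=h(p)>0$. We have $u\le h$ near $\nu$, with equality at $\nu$. Together with lower semicontinuity, this makes $u$ continuous at $\nu$. Near the point $\exp(u(\nu)\nu)$, the surface coincides with this sheet. So $u=h$ near $\nu$, and (4) is Lemma 3(b) with the dilation undone.

*Step 2: the gaps have small total volume.* We claim that the map
$$\Phi(\nu,z)=\exp(z\nu),\qquad \nu\in\hat\Sigma,\quad 0<z<w(\nu),$$
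is at most two-to-one.

Suppose a point $q$ has three preimages. Apply Lemma 3 at whichever of the three base points has the largest $\sigma$, and call it $x$. In the dilated metric, the three segments ending at $q$ lie in $B_{2\delta}(x)$. By (b) and (c), they start on three different sheets. These are disjoint graphs over $D$, so they cut $\Omega$ into four layers, each adjacent to at most two of them. Apart from their starting points the segments avoid $\Sigma$, so they all lie in the layer containing $q$. That layer is then adjacent to all three sheets, a contradiction.

The Jacobian of $\Phi$ is at least $\frac12$, and segments starting in $\{\sigma\le s\}$ stay in $\{\sigma\le2s\}$. The area formula gives
$$\int_{\{\nu\in\hat\Sigma\,:\,\sigma\le s\}}w\ \le\ 4\operatorname{vol}\{\sigma\le2s\}\ \le\ Cns^3 .$$
Let $\hat S_j$ be the part of $\hat\Sigma$ lying over $S_j$. Taking $s=e^{-j}$, we get
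$$\int_{\hat S_j}w\,\sigma^{-3}\le Cn.\tag{5}$$

*Step 3: conclusion.* Fix a smooth $\beta:[0,\infty]\to[0,1]$ equal to $1$ on $[0,\delta/4]$ and to $0$ on $[\delta/2,\infty]$. Where $\sigma>0$, set
$$\eta=\beta(u/\sigma),\qquad Z=\eta\,\nabla\log u ,$$
with $Z=0$ wherever $\eta=0$. Both are locally Lipschitz on the open set $\{u<\delta\sigma\}$, and both vanish on the open set $\{u>\delta\sigma/2\}$. So they are locally Lipschitz wherever $\sigma>0$. Almost everywhere,
$$\operatorname{div}Z+|Z|^2+V=\eta\frac{Lu}{u}-\eta(1-\eta)|\nabla\log u|^2+\nabla\eta\cdot\nabla\log u+(1-\eta)V,$$
where the first three terms are read as zero on $\{u>\delta\sigma/2\}$.

By (4), the first term is at most $Cw\sigma^{-3}$. The second is nonpositive. The last two vanish where $u<\delta\sigma/4$. Elsewhere $w\ge\delta\sigma/4$, and by (4), $|\nabla\sigma|\le1$ and Lemma 1 they are at most $C\sigma^{-2}\le Cw\sigma^{-3}$.

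Now apply (2) on $\hat\Sigma$, and then (5):
$$2Q(f)\ge-C\int_{\hat\Sigma}f^2\,w\,\sigma^{-3}\ge-Cnk.\qquad∎$$

### 3.3. Adding the two estimates

Let $T\ge1$. With $J$ from Lemma 2, put $E=\bigcup_{j\in J}[j,j+1]\subset\mathbb R$ and
$$\theta=\frac\pi2\min\Big\{1,\frac{\operatorname{dist}(t,E)}{T}\Big\},\qquad\psi=\sin\theta,\qquad\phi=\cos\theta .$$
The function $\theta$ equals $\pi/2$ near $Y$. It is Lipschitz, and $|\nabla\theta|\le\pi/(2T\sigma)$.

The function $\psi$ vanishes on $S_j$ for all $j\in J$. So Lemma 2 gives
$$Q(\psi)\ge0.$$
Both $\phi$ and $\nabla\theta$ vanish outside a union of at most $(2T+3)|J|\le CnT$ shells. So Lemma 4 and (3) give
$$Q(\phi)\ge-Cn^2T,\qquad\int_\Sigma|\nabla\theta|^2\le\frac{Cn^2|\Sigma|}{T}.$$
Since $\phi^2+\psi^2=1$ and $|\nabla\phi|^2+|\nabla\psi|^2=|\nabla\theta|^2$,
$$\int_\Sigma V=\int_\Sigma|\nabla\theta|^2-Q(\phi)-Q(\psi)\le Cn^2\Big(\frac{|\Sigma|}{T}+T\Big).$$
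Take $T=\max\{1,\sqrt{|\Sigma|}\}$ and recall that $|\Sigma|\ge1/C$. This proves Theorem B. ∎

## 4. Positive scalar curvature

**Proof of Corollary C.** By (1) and Theorem B,
$$\tfrac12(\min R)\,|\Sigma|+\tfrac12\int_\Sigma|A|^2+2\pi\big(2-\chi(\Sigma)\big)\le4\pi+Cn^2\sqrt{|\Sigma|}.$$
Since $\Sigma$ is connected, all three terms on the left are nonnegative. The first gives $|\Sigma|\le Cn^4$. The right side is then at most $Cn^4$, which bounds the other two. ∎

**Proof of Theorem A.** With the area bound in hand, what remains is the usual Jacobi field argument (compare [6, 13]).

Suppose $\mathcal I(I)$ is infinite. Every component of a member of $\mathcal I(I)$ is again a member. So there are pairwise distinct connected surfaces $\Sigma_i\in\mathcal I(I)$. By Corollary C we may apply (K), obtaining $M$, $P$ and $m$. We may assume $\Sigma_i\ne M$ for all $i$. From now on $L$ and $Q$ refer to $M$.

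*Case $m=1$.* For large $i$, the surface $\Sigma_i$ is the graph of a normal field $v_i\not\equiv0$ on $M$, and $v_i\to0$ smoothly. By minimality, the Jacobi operator applied to $v_i$ has $C^{0,\alpha}$ norm $O(\|v_i\|_{C^{2,\alpha}}^2)$. Schauder estimates give $\|v_i\|_{C^{2,\alpha}}=O(\|v_i\|_{C^0})$. So a subsequence of $v_i/\|v_i\|_{C^0}$ converges in $C^2$ to a nonzero Jacobi field on $M$. This contradicts bumpiness.

*Case $m\ge2$.* Let $h_i>0$ be the difference in height between the top and bottom sheets of $\Sigma_i$. It does not depend on the choice of local normal. So it is a well-defined function on any compact subset of $M\setminus P$, for large $i$.

Subtracting the minimal surface equations of the two sheets shows that $h_i$ solves a linear equation whose coefficients converge locally smoothly to those of $L$. Normalize $h_i$ to equal $1$ at a fixed point. By the Harnack and Schauder estimates, a subsequence converges to a positive solution of $Lh=0$ on $M\setminus P$.

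By (2) with $Z=\nabla\log h$, we have $Q\ge0$ on $M\setminus P$, and hence on $M$. In particular $Q(1)\ge0$, so (1) gives $\chi(M)>0$. Thus $M$ is a sphere or a projective plane.

Let $f>0$ be a first eigenfunction of $L$, so that $Lf=-\lambda f$ with $\lambda\ge0$. We claim that $\lambda=0$. Suppose not, and consider the tubes
$$U_s=\{\exp_p v:\ p\in M,\ v\perp T_pM,\ |v|\le sf(p)\}.$$
The boundary $\partial U_s$ has outward mean curvature $-sLf+O(s^2)=s\lambda f+O(s^2)$. So there is $s_0>0$ such that $U_s$ is strictly mean convex for $0<s\le s_0$. For large $i$, Hausdorff convergence gives $\Sigma_i\subset U_{s_0}$. Let $s$ be least with $\Sigma_i\subset U_s$. Then $s>0$, because $\Sigma_i\ne M$. So the minimal surface $\Sigma_i$ touches a strictly mean convex boundary from inside, which contradicts the maximum principle. Hence $Lf=0$.

If $M$ is a sphere, it is two-sided, and $f\nu$ is a Jacobi field. This contradicts bumpiness. So $M$ is an embedded minimal $\mathbb{RP}^2$, which proves the first assertion. In that case $f\nu$ is a nonzero Jacobi field along the minimal immersion $S^2\to M\subset N$, so $g$ is not strongly bumpy. This proves the second assertion. ∎
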